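\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfGamma}{\boldsymbol{\Gamma}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\set}[1]{\{{#1}\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}
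\title{Equiangular tight frames that are restricted isometries of nearly linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equiangular tight frame (ETF) has the smallest coherence that its size permits.
For $2d$ vectors in dimension $d$, this guarantees that subsets of up to about $\sqrt d$ vectors are well conditioned.
Fickus, Jasper, King and Mixon proved that the corresponding spark bound is attained exactly when the ETF contains a regular simplex.
Their motivation was the open problem of whether some ETF has a restricted isometry property comparable to that of a random matrix.
We solve this problem.
For infinitely many $d$, we prove there is an ETF of $2d$ vectors in $\bbC^d$ in which every subset of at most $d/(\log d)^C$ vectors has a Gram matrix within $1/\log d$ of the identity, where $C$ is an absolute constant.
This subset size is optimal up to the logarithmic factor.
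The proof is unconditional but not explicit.
It combines anticommuting Hadamard matrices, partial coloring, and an iteration that makes a nearly flat power spectrum exactly flat.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\set{\bfphi_j}_{j=1}^n$ be unit vectors in $\bbC^d$, where $n>d$.
Their \textit{coherence} is $\mu:=\max_{j\neq j'}\abs{\langle\bfphi_j,\bfphi_{j'}\rangle}$, and their \textit{spark} is the size of their smallest linearly dependent subset.
These quantities obey two classical inequalities~\cite{Welch74,DonohoE03}:
\begin{equation}
\label{eq.bounds}
\mu\geq\tfrac1s,\quad\text{where }s:=\bigl[\tfrac{d(n-1)}{n-d}\bigr]^{\frac12},
\qquad\text{and}\qquad
\operatorname{spark}\set{\bfphi_j}_{j=1}^n\geq\tfrac1\mu+1.
\end{equation}
The sequences that attain the first are the \textit{equiangular tight frames} (ETFs)~\cite{StrohmerH03}.
The second has a quantitative form.
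The \textit{restricted isometry constant} $\delta_k$ is the least $\delta$ such that
\begin{equation*}
(1-\delta)\norm{\mat x}^2\leq\Bigl\|\sum_{j=1}^n\mat x(j)\bfphi_j\Bigr\|^2\leq(1+\delta)\norm{\mat x}^2
\end{equation*}
whenever $\mat x\in\bbC^n$ has at most $k$ nonzero entries, and Gershgorin's theorem gives $\delta_k\leq(k-1)\mu$.
If the redundancy $\frac nd$ stays away from $1$, then $s=\rmO(d^{1/2})$, so this estimate says nothing once $k$ is much larger than $d^{1/2}$.
This is the \textit{square-root bottleneck}.
Standard random matrices, on the other hand, have small $\delta_k$ for $k$ as large as $d/\operatorname{polylog}(n)$.

Fickus, Jasper, King and Mixon~\cite[Theorem~3.1]{FickusJKM18} showed that an ETF has spark $s+1$ precisely when $s+1$ of its vectors form a regular simplex, and they identified many families of ETFs that do.
These ETFs have $\delta_{s+1}\geq1$, so for them the bottleneck cannot be avoided.
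A stated purpose of that theorem was to narrow the search for better ETFs, and Section~2.3 of~\cite{FickusJKM18} records the underlying open problem: does any ETF have a restricted isometry property (RIP) comparable to that of random matrices?
We show that the answer is yes.
There is an absolute constant $C$ and an infinite family of complex ETFs with $n=2d$ such that
\begin{equation}
\label{eq.main}
\delta_k\leq\frac1{\log d}\qquad\text{for all }k\leq\frac{d}{(\log d)^C}.
\end{equation}
For these ETFs, the threshold $s+1$ in the theorem of~\cite{FickusJKM18} is thus replaced by $s^2/\operatorname{polylog}(s)$, and linear independence is strengthened to near orthonormality.
Since any $d+1$ vectors are dependent, the range of $k$ can be improved by at most the logarithmic factor.

Later work on the simplices of~\cite{FickusJKM18} has treated harmonic ETFs~\cite{FickusS19} and doubly transitive ETFs~\cite{FickusL23}, and King~\cite{King25} has considered the smallest dependent subsets of ETFs more generally.
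The usual candidate for an ETF with good RIP has been the Paley ETF, which also has $n=2d$.
Over a prime field it has spark $d+1$, and $\delta_k<1$ for all $k\leq d$~\cite{BandeiraFMW13}, but that argument does not keep $\delta_k$ away from $1$.
It is known to pass the bottleneck if certain conjectures on character sums hold~\cite{BandeiraMM17,Satake20}; the unconditional statement is listed as Conjecture~29 in~\cite{BandeiraDLNR26}.
Outside of ETFs, there are explicit matrices with small $\delta_k$ for $k=d^{1/2+\varepsilon}$~\cite{BourgainDFKK11}, and K\"ummerle and Mixon~\cite{KummerleM26} have recently reached $k=d^{2/3-o(1)}$.
The latter authors allow coherence of order $d^{-1/3}$, and remark on an apparent tradeoff between minimizing coherence and maximizing $k$.
By~\eqref{eq.main}, any such tradeoff costs at most a polylogarithmic factor at redundancy two.
As far as we know, no family of ETFs with redundancy bounded away from $1$ had been proved to have $\delta_k$ bounded away from $1$ at $k=d^{1/2+\varepsilon}$, for any $\varepsilon>0$.
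Ours is an existence theorem, so it settles neither the Paley conjecture nor the problem of explicit RIP matrices.

The difficulty is that equiangularity and tightness are exact equations, which a random matrix will not satisfy.
After fixing notation in the next section, we reduce these equations in Section~3 to a single identity among the weighted power spectra of several unimodular functions (Theorem~\ref{thm.array}).
Each additional function multiplies the size of the ETF by a constant, so we can afford $\rmO(\log\log d)$ of them.
In Section~4, we satisfy the identity approximately, using functions that behave like random ones (Theorem~\ref{thm.bulk}).
In Section~5, we remove the remaining error exactly, using structured functions (Theorem~\ref{thm.exact}).
These will carry too little weight to harm the RIP.
The last section assembles the pieces and proves~\eqref{eq.main} (Theorem~\ref{thm.main}).

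\section{Background}

Logarithms are natural, implied constants are absolute, and $\avg f$ is the average of a function $f$ on a finite set.
For a square matrix $\mat M$, let $\norm{\mat M}_{(k)}$ be the largest operator norm of a principal submatrix of size at most $k$.

\subsection{Conference matrices and ETFs}

In this paper, a \textit{Hadamard matrix} of size $n$ is a self-adjoint matrix with unimodular entries whose square is $n\bfI$.
A \textit{conference matrix} of size $n$ is a self-adjoint matrix $\mat S$ with zero diagonal, unimodular off-diagonal entries, and $\mat S^2=(n-1)\bfI$.
Since such an $\mat S$ has trace zero, $\bfI+(n-1)^{-1/2}\mat S$ is twice an orthogonal projection of rank $d=\frac n2$.
It is therefore the Gram matrix of an ETF of $2d$ unit vectors in $\bbC^d$; see~\cite{HolmesP04}.
This ETF has
\begin{equation}
\label{eq.delta}
s=(n-1)^{\frac12},\qquad \delta_k=\tfrac1s\norm{\mat S}_{(k)}.
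\end{equation}

\subsection{Power spectra}

Until the statement of Theorem~\ref{thm.main}, $q$ is a sufficiently large power of $4$, $\calG$ is the group $\bbZ_2\times\dotsb\times\bbZ_2$ of order $q$, and
\begin{equation}
\label{eq.k}
k:=\lfloor q(\log q)^{-10}\rfloor.
\end{equation}
The Fourier transform of $a:\calG\rightarrow\bbC$ is
$\hat a(\xi)=(\bfF a)(\xi):=q^{-1/2}\sum_{g\in\calG}(-1)^{\xi\cdot g}a(g)$.
The matrix $\bfF$ is real, symmetric and orthogonal, and we use the same notation on other powers of $\bbZ_2$.
We call $\abs{\hat a}^2$ the \textit{power spectrum} of $a$; it has average $1$ when $a$ is unimodular.
A function $z$ is \textit{bent} if both $z$ and $\hat z$ take values in $\set{\pm1}$.
An example is $z(x,y)=(-1)^{x\cdot y}$.

The matrix $\mat A_a$ with entries $\mat A_a(g,g'):=a(g-g')$ equals $q^{1/2}\bfF\operatorname{diag}(\hat a)\bfF$.
We measure its action on sparse vectors by the seminorm
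\begin{equation}
\label{eq.N}
N(a):=q^{-\frac12}\norm{\mat A_a}_{(k)}\leq\norm{\hat a}_\infty.
\end{equation}

\subsection{Random signs}

Under an expectation, $\sigma$ denotes a vector of independent uniform signs.
We use Hoeffding's inequality, and the fact that the even moments of a real linear combination of these signs are at most those of a Gaussian of the same variance.
We also use three further results.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
The contraction principle~\cite[Chapter~4]{LedouxT91}: if $\nu$ is a seminorm and $t$ is a real vector, then $\bbE\nu(\sigma t)\leq\norm{t}_\infty\bbE\nu(\sigma)$, where $\sigma t$ is the entrywise product.
\item
The bounded differences inequality~\cite{McDiarmid89}: if changing one coordinate changes $f:\set{\pm1}^p\rightarrow\bbR$ by at most $1$, then $\Pr(f\leq\bbE f-\lambda)\leq\exp(-2\lambda^2/p)$ for all $\lambda\geq0$.
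\item
The Rudelson--Vershynin estimate~\cite[Lemma~3.5]{RudelsonV06}: if $\mat x_1,\dotsc,\mat x_q\in\bbC^q$ have entries of modulus at most $1$, then
\begin{equation*}
\bbE\Bigl\|\sum_{i=1}^q\sigma(i)\mat x_i^{}\mat x_i^*\Bigr\|_{(k)}
=\rmO\bigl(k^{\frac12}\log k\log q\bigr)\Bigl\|\sum_{i=1}^q\mat x_i^{}\mat x_i^*\Bigr\|_{(k)}^{\frac12}.
\end{equation*}
\end{enumerate}

\begin{lemma}
\label{lem.random}
For any $t:\calG\rightarrow[-1,1]$, both $\bbE N(\sigma t)$ and $\bbE N(\bfF(\sigma t))$ are $\rmO((\log q)^{-5/2})$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard Gaussian vector in $\bbR^\calG$.
Both $\bfF\gamma$ and $\sigma\abs{\gamma}$ are distributed as $\gamma$.
By (i) and Jensen's inequality, each of the two expectations is at most $(\frac\pi2)^{1/2}\bbE N(\bfF\gamma)$.
By (i) again, $\bbE N(\bfF\gamma)\leq\bbE\norm{\gamma}_\infty\,\bbE N(\bfF\sigma)$, where $\bbE\norm{\gamma}_\infty=\rmO((\log q)^{1/2})$.
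Finally, applying (iii) to the columns of $q^{1/2}\bfF$ gives $\bbE N(\bfF\sigma)=\rmO((k/q)^{1/2}(\log q)^2)=\rmO((\log q)^{-3})$.
\end{proof}

\section{Constructing equiangular tight frames from power spectra}

The theory of orthogonal designs produces Hadamard matrices by pairing anticommuting matrices with sequences whose power spectra have constant sum~\cite{GeramitaS79,Craigen95}.
We need a version of this method whose output is self-adjoint and has zero diagonal, and in which sequences can be given unequal weights cheaply.
The next lemma supplies the anticommuting matrices.
Its conference matrix is formed by Glazyrin's Kronecker product construction~\cite{Glazyrin26}, which extends the doubling construction of Fallon and Iverson~\cite{FallonI25}.
What we add is a starting pair that commutes with two anticommuting signed permutations.

\begin{lemma}
\label{lem.anticommute}
For any $p\geq1$ and any power of two $M\geq16^p$, there are Hadamard matrices $\bfGamma_1,\dotsc,\bfGamma_p$ and a conference matrix $\mat C$, all of size $M$, such that any two of these $p+1$ matrices anticommute.
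\end{lemma}

\begin{proof}
Consider the Pauli matrices
\begin{equation*}
\mat X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\mat Y=\begin{bmatrix}0&-\rmi\\\rmi&0\end{bmatrix},\quad
\mat Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
\end{equation*}
and let $\mat H:=\mat X+\mat Z$.
The five self-adjoint matrices
\begin{equation*}
\mat G_1:=\mat X\otimes\mat H,\quad
\mat G_2:=\mat Y\otimes\mat H,\quad
\mat G_3:=\mat Z\otimes\mat H,\quad
\mat G_4:=\bfI\otimes(\mat X-\mat Z),\quad
\mat G_5:=\bfI\otimes\mat Y
\end{equation*}
pairwise anticommute.
The first four square to $2\bfI$, and the last squares to $\bfI$.
Also, $\mat R:=\bfI\otimes\mat X+\mat X\otimes\mat Z+\mat X\otimes\mat Y$ is a conference matrix of size $4$, and it commutes with the anticommuting signed permutation matrices $\mat X\otimes\bfI$ and $\mat Z\otimes\mat X$.
Put $\kappa=\frac34$ and $\lambda=\frac{\sqrt7}4$, so that $\kappa^2+\lambda^2=1$, and define the self-adjoint $16\times16$ matrices
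\begin{align*}
\mat C_0&:=(\mat G_1+\mat G_5)\otimes\bfI+(\mat G_2+\mat G_3)\otimes\mat R,\\
\mat K&:=(\kappa\mat G_1+\lambda\mat G_2+\mat G_4)\otimes\bfI+(-\lambda\mat G_1+\kappa\mat G_2-\mat G_3)\otimes\mat R.
\end{align*}
Every entry of the four matrices in parentheses is unimodular, except that $\mat G_1+\mat G_5$ has zero diagonal.
Hence every entry of $\mat C_0$ and $\mat K$ is unimodular, except that $\mat C_0$ has zero diagonal.
Collecting the coefficient of each $\mat G_i$ and using $\mat R^2=3\bfI$ gives
\begin{align*}
\mat C_0^2&=\bfI\otimes[2\bfI+4\mat R^2+\bfI]=15\bfI,\\
\mat K^2&=2\bfI\otimes[(\kappa\bfI-\lambda\mat R)^2+(\lambda\bfI+\kappa\mat R)^2+\mat R^2+\bfI]=16\bfI,\\
\mat C_0\mat K+\mat K\mat C_0&=4\bfI\otimes[(\kappa\bfI-\lambda\mat R)+\mat R(\lambda\bfI+\kappa\mat R)-\mat R^2]=4(4\kappa-3)\bfI=\mat 0.
\end{align*}
Both $\mat C_0$ and $\mat K$ commute with $\mat U:=\bfI_4\otimes\mat X\otimes\bfI_2$ and $\mat V:=\bfI_4\otimes\mat Z\otimes\mat X$.
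Now let
\begin{equation*}
\bfGamma_j:=\mat K^{\otimes p}\bigl(\mat U^{\otimes(j-1)}\otimes\mat V\otimes\bfI^{\otimes(p-j)}\bigr),
\qquad
\mat C:=\sum_{j=1}^p\mat K^{\otimes(j-1)}\otimes\mat C_0\otimes\bfI^{\otimes(p-j)}.
\end{equation*}
The factors in parentheses are self-adjoint signed permutations that anticommute with each other and commute with $\mat K^{\otimes p}$.
So the $\bfGamma_j$ are anticommuting Hadamard matrices.
The summands of $\mat C$ anticommute with each other and with every $\bfGamma_j$, and in particular $\mat C^2=\sum_{j=1}^p15\cdot16^{j-1}\bfI=(16^p-1)\bfI$.
An entry of the $j$th summand is unimodular if $j$ is the last coordinate in which its row and column indices differ, and is zero otherwise.
So $\mat C$ is a conference matrix.
This proves the case $M=16^p$.
To double $M$, replace $\bfGamma_j$ by $\mat H\otimes\bfGamma_j$ and $\mat C$ by $\mat H\otimes\mat C+\mat Y\otimes\bfI$.
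\end{proof}

In the next result, the small term on the right of~\eqref{eq.identity} compensates for the zero diagonal of a conference matrix.

\begin{theorem}
\label{thm.array}
Let $z$ be a bent function on $\calG$ with $z(0)=1$.
Let $a_1,\dotsc,a_J$ be unimodular functions on $\calG$, let $w_1,\dotsc,w_J\in\set{1,2,4,\dotsc}$ have sum $W$, and suppose that
\begin{equation}
\label{eq.identity}
\sum_{j=1}^Jw_j\bigl(\abs{\hat a_j}^2-1\bigr)=\frac{q^{\frac12}\hat z-1}{4q}.
\end{equation}
Then for any power of two $M\geq16^{4J+4}$ and $d:=2Mq(2W+1)$, there is an ETF of $2d$ unit vectors in $\bbC^d$ with
\begin{equation}
\label{eq.array bound}
\delta_k\leq W^{-\frac12}\Bigl(3+4\sum_{j=1}^Jw_j^{\frac12}N(a_j)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $L:=2W+1$, and partition $\set{1,\dotsc,W}\subseteq\bbZ_L$ into intervals $\mathcal I_j$ of lengths $w_j$.
For every power of two $w$, there are polynomials $P,Q$ of degree $w-1$ with coefficients $\pm1$ such that $\abs{P}^2+\abs{Q}^2=2w$ on the unit circle.
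These are the Rudin--Shapiro polynomials~\cite{Rudin59}, obtained from $P=Q=1$ by the rule $(P,Q)\mapsto(P+x^wQ,P-x^wQ)$.
Take $w=w_j$, shift their exponents into $\mathcal I_j$, and evaluate them at the cyclic shift matrix of size $L$.
This gives circulant matrices $\mat P_{j,0},\mat P_{j,1}$ whose $(l,l')$th entries are $\pm1$ when $l-l'\in\mathcal I_j$ and are zero otherwise, with
$\mat P_{j,0}^{}\mat P_{j,0}^*+\mat P_{j,1}^{}\mat P_{j,1}^*=2w_j\bfI$.

For $v=(v_1,v_2)\in\bbZ_2^2$, let $\mat E_v$ be the $4\times4$ matrix of translation by $v$.
Regarding $v_1$ as $0$ or $1$, define
\begin{align*}
\mat T_{j,v}&:=\rmi^{v_1}\mat A_{a_j}\otimes\mat P_{j,v_2},&
\mat B_{j,v}&:=(\mat T_{j,v}^{}+\mat T_{j,v}^*)\otimes\mat E_v&&(1\leq j\leq J),\\
\mat B_{0,0}&:=(\mat A_z-\bfI)\otimes\bfI\otimes\bfI,&
\mat B_{0,v}&:=\mat A_z\otimes\bfI\otimes\mat E_v&&(v\neq0).
\end{align*}
These $4J+4$ matrices $\mat B_{j,v}$ are self-adjoint.
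They are convolution operators on the abelian group $\calG\times\bbZ_L\times\bbZ_2^2$, so they commute.
For $j\geq1$, the kernel of $\mat B_{j,v}$ has support $\calG\times(\mathcal I_j\cup-\mathcal I_j)\times\set{v}$.
For $j=0$, it has support $\calG\times\set{0}\times\set{v}$ with the identity removed.
These supports partition the nonidentity elements of the group, and each kernel is unimodular on its support.

A normal matrix $\mat T$ satisfies $(\mat T+\mat T^*)^2+(\rmi\mat T-\rmi\mat T^*)^2=4\mat T\mat T^*$.
Since $\mat A_z^2=q\bfI$, it follows that
\begin{equation*}
\sum_{j,v}\mat B_{j,v}^2
=\Bigl[8\sum_{j=1}^Jw_j\mat A_{a_j}^{}\mat A_{a_j}^*+(4q+1)\bfI-2\mat A_z\Bigr]\otimes\bfI\otimes\bfI.
\end{equation*}
The matrix in brackets is diagonalized by $\bfF$, with eigenvalues $8q\sum_jw_j\abs{\hat a_j}^2+4q+1-2q^{1/2}\hat z$.
By~\eqref{eq.identity}, all of these equal $8qW+4q-1=4qL-1$.

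Apply Lemma~\ref{lem.anticommute} with $p=4J+4$, index its Hadamard matrices by the pairs $(j,v)$, and let
\begin{equation*}
\mat S:=\mat C\otimes\bfI+\sum_{j,v}\bfGamma_{j,v}\otimes\mat B_{j,v}.
\end{equation*}
This self-adjoint matrix has size $n=4MqL$ and zero diagonal.
Each off-diagonal entry is nonzero in exactly one summand, and so is unimodular.
The summands anticommute, and so
$\mat S^2=[(M-1)+M(4qL-1)]\bfI=(n-1)\bfI$.
Thus $\mat S$ is a conference matrix.

Any $k$ indices of $\mat S$ lie in a set of the form $\set{1,\dotsc,M}\times\calK\times\bbZ_L\times\bbZ_2^2$, where $\calK\subseteq\calG$ has at most $k$ elements.
Restrict each summand to this set.
Since $\mat C$ and $\bfGamma_{j,v}$ have norm at most $M^{1/2}$, and $\mat P_{j,v_2}$ has norm at most $(2w_j)^{1/2}$, we obtain
\begin{equation*}
\norm{\mat S}_{(k)}\leq M^{\frac12}\Bigl[2+4q^{\frac12}+8\sum_{j=1}^J(2qw_j)^{\frac12}N(a_j)\Bigr].
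\end{equation*}
Combining this with~\eqref{eq.delta} and $n-1\geq8MqW$ gives~\eqref{eq.array bound}.
\end{proof}

\section{Random-like functions whose power spectra have a nearly constant sum}

By Lemma~\ref{lem.random}, independent random functions would make~\eqref{eq.array bound} small.
However, a union bound over the $q$ frequencies calls for about $\log q$ such functions before their average power spectrum is nearly constant, and this would make $M$ a large power of $q$.
We avoid the union bound by using the partial coloring method of Beck and Spencer~\cite{Beck81,Spencer85}.
Discrepancy methods have been used to flatten Fourier transforms before, notably in~\cite{Spencer85,BalisterBMST20}.
Here we must control a seminorm at the same time, so we give the argument in full.
Below, $\dist_1$ and $\dist_\infty$ denote distance in the $\ell^1$ and $\ell^\infty$ norms.

\begin{lemma}
\label{lem.partial}
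Let $\mat V:\bbR^p\rightarrow\bbR^D$ be linear, let $\calB\subseteq\bbR^D$ be closed, convex and symmetric about the origin, and let $\nu$ be a seminorm on $\bbR^p$.
Suppose that $\bbE\dist_1(\mat V\sigma,\calB)\leq\gamma^2\Delta D$, where $\Delta>0$ and $0<\gamma\leq\frac12$.
Then some $\chi\in\set{0,\pm1}^p$ with at most $[2p(6\gamma D+1)]^{1/2}$ zero entries satisfies
\begin{equation*}
\dist_\infty(\mat V\chi,\calB)\leq\Delta,\qquad\nu(\chi)\leq4\bbE\nu(\sigma).
\end{equation*}
\end{lemma}

\begin{proof}
For each $\sigma$, choose a point $b_\sigma\in\calB$ nearest to $\mat V\sigma$ in $\ell^1$.
Round each entry of $(\mat V\sigma-b_\sigma)/\Delta$ toward zero to obtain $y_\sigma\in\bbZ^D$.
By Markov's inequality, at least half of all $\sigma$ satisfy both $\norm{y_\sigma}_1\leq4\gamma^2D$ and $\nu(\sigma)\leq4\bbE\nu$.
The number of $y\in\bbZ^D$ with $\norm{y}_1\leq4\gamma^2D$ is at most
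\begin{equation*}
\gamma^{-4\gamma^2D}\sum_{y\in\bbZ^D}\gamma^{\norm{y}_1}
\leq\gamma^{-4\gamma^2D}(1+4\gamma)^D\leq e^{6\gamma D},
\end{equation*}
where the last step uses $\gamma\log\frac1\gamma\leq\frac1e$.
So, with $h:=6\gamma D+1$, there is a set $\mathcal A\subseteq\set{\pm1}^p$ of probability at least $e^{-h}$ on which $y_\sigma$ is constant and $\nu(\sigma)\leq4\bbE\nu$.

Let $f$ be the Hamming distance to $\mathcal A$.
Since $f$ vanishes on $\mathcal A$, (ii) gives $\bbE f\leq(ph/2)^{1/2}$.
Hence $f(x)+f(-x)\leq(2ph)^{1/2}$ for some $x\in\set{\pm1}^p$.
Points $\sigma,\sigma'\in\mathcal A$ nearest to $x$ and $-x$ then agree in at most $(2ph)^{1/2}$ entries.
Take $\chi:=\frac12(\sigma-\sigma')$, so that $\nu(\chi)\leq4\bbE\nu$.
Since $y_\sigma=y_{\sigma'}$, each entry of $\mat V\chi$ is within $\Delta$ of the corresponding entry of $\frac12(b_\sigma-b_{\sigma'})\in\calB$.
\end{proof}

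Part (a) of the next lemma is a form of Spencer's theorem.
Part (b) says that averaging a bounded number of power spectra brings their maximum close to their mean.

\begin{lemma}
\label{lem.signs}
Let $t:\calG\rightarrow[-1,1]$, let $\nu$ be a seminorm on $\bbR^\calG$, and let $\beta:=\bbE\nu(\sigma t)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
If $t$ has at most $\rho q$ nonzero values, where $\rho\leq1$, then some $\sigma\in\set{\pm1}^\calG$ satisfies
$\norm{\bfF(\sigma t)}_\infty\leq80\rho^{1/4}$ and $\nu(\sigma t)=\rmO(\beta\log q)$.
\item
For any $\eta>0$, there are an integer $m$, depending only on $\eta$, and $\sigma_1,\dotsc,\sigma_m\in\set{\pm1}^\calG$ such that $\nu(\sigma_jt)=\rmO(\beta(m+\log q))$ for all $j$, and
\begin{equation*}
\frac1m\sum_{j=1}^m[\bfF(\sigma_jt)(\xi)]^2\leq\avg(t^2)+\eta\qquad\text{for all }\xi\in\calG.
\end{equation*}
\end{enumerate}
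\end{lemma}

\begin{proof}
By Jensen's inequality, replacing some values of $t$ by zero does not increase $\beta$.

For (a), we assign signs to the support of $t$ in rounds.
Suppose $p\geq16$ points remain, and let $\alpha:=p/q$.
Apply Lemma~\ref{lem.partial} to the map $\chi\mapsto\bfF(\chi t)$ and the seminorm $\chi\mapsto\nu(\chi t)$, where $\chi$ is supported on these points.
Use $D=q$, $\gamma=\alpha/100$, $\Delta=6\alpha^{1/4}$ and $\calB=[-\Delta,\Delta]^q$.
For random signs, each entry $X$ of the image has variance at most $\alpha$, so
\begin{equation*}
\bbE(\abs{X}-\Delta)_+\leq\Delta^{-7}\bbE X^8\leq105\alpha^4\Delta^{-7}\leq\gamma^2\Delta,
\end{equation*}
as that lemma requires.
The resulting $\chi$ has $\norm{\bfF(\chi t)}_\infty\leq12\alpha^{1/4}$ and $\nu(\chi t)\leq4\beta$.
It leaves at most $[2p(0.06p+1)]^{1/2}\leq p/2$ points unsigned.
After $\rmO(\log q)$ rounds at most $15$ points remain, and we sign them arbitrarily.
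They contribute at most $(15\rho)^{1/2}\leq4\rho^{1/4}$ to each Fourier coefficient, and at most $15\beta$ to $\nu$.
Since $12\sum_{i\geq0}2^{-i/4}+4<80$, this proves (a).

For (b), let $\tau^2:=\avg(t^2)\leq1$ and take $m$ large.
Apply Lemma~\ref{lem.partial} with $p=D=mq$ to the map $(\chi_j)_{j=1}^m\mapsto(\bfF(\chi_jt))_{j=1}^m$, the seminorm $\sum_j\nu(\chi_jt)$, and
\begin{equation*}
\calB:=\Bigl\{(y_j)_{j=1}^m:\sum_{j=1}^my_j(\xi)^2\leq m\tau^2\text{ for all }\xi\in\calG\Bigr\}.
\end{equation*}
For random signs and fixed $\xi$, the variables $X_j=\bfF(\sigma_jt)(\xi)$ are independent, with $\bbE X_j^2=\tau^2$ and $\operatorname{Var}(X_j^2)\leq2$.
The Euclidean distance from $(X_j)_{j=1}^m$ to the ball of radius $m^{1/2}\tau$ is at most $\abs{\sum_jX_j^2-m\tau^2}^{1/2}$, which has expectation at most $(2m)^{1/4}$.
So the expected $\ell^1$ distance to $\calB$ is at most $qm^{1/2}(2m)^{1/4}=(2/m)^{1/4}D$, and we may take $\gamma=\Delta=(2/m)^{1/12}$.

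We obtain $\chi_1,\dotsc,\chi_m$ with $\nu(\chi_jt)\leq4m\beta$.
Let $\rho_jq$ be the number of zeros of $\chi_j$.
Since $\gamma mq\geq1$, the average of the $\rho_j$ is at most $4\gamma^{1/2}$.
Complete each $\chi_j$ to $\sigma_j$ by applying (a) on its zero set.
The triangle inequality and concavity then give, at every $\xi$,
\begin{equation*}
\Bigl(\frac1m\sum_{j=1}^m[\bfF(\sigma_jt)(\xi)]^2\Bigr)^{\frac12}
\leq\tau+\gamma+80\Bigl(\frac1m\sum_{j=1}^m\rho_j^{\frac12}\Bigr)^{\frac12}
\leq\tau+\gamma+80(4\gamma^{\frac12})^{\frac14}.
\end{equation*}
Since $\tau\leq1$ and $\gamma\rightarrow0$ as $m\rightarrow\infty$, this proves (b).
\end{proof}

The bound in (b) is one-sided, so it can leave a large deficit at a small proportion of the frequencies.
We fill that deficit with a second group of functions of half the weight, fill the new deficit with a third group, and so on.

\begin{theorem}
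\label{thm.bulk}
There is an absolute constant $m$ such that, for every positive integer $\Lambda$, there are unimodular functions $a_{\ell,j}$ on $\calG$, indexed by $1\leq\ell\leq\Lambda$ and $1\leq j\leq m$, with
\begin{equation*}
N(a_{\ell,j})=\rmO\bigl((\log q)^{-\frac32}\bigr),
\qquad
\Bigl\|\sum_{\ell=1}^\Lambda\sum_{j=1}^m2^{\Lambda-\ell}\bigl(\abs{\hat a_{\ell,j}}^2-1\bigr)\Bigr\|_\infty\leq m.
\end{equation*}
\end{theorem}

\begin{proof}
Fix $\eta\in(0,\frac14)$ so small that $160(2\eta^{1/2})^{1/4}+80\eta^{1/4}\leq1$, and take $m$ from Lemma~\ref{lem.signs}(b).
Call $f:\calG\rightarrow[1-\eta,2]$ \textit{admissible} if $\avg f=1$.
We claim that for any admissible $f$, there are unimodular $a_1,\dotsc,a_m$ with $N(a_j)=\rmO((\log q)^{-3/2})$ such that $2f-\frac1m\sum_j\abs{\hat a_j}^2$ is admissible.

The function $u:=2(f-1+\eta)$ takes values in $[0,4]$ and has average $2\eta$.
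So $u>\eta^{1/2}$ at no more than $2\eta^{1/2}q$ points.
Separating these points from the rest, write $u^{1/2}=2t_1+\eta^{1/4}t_2$, where $t_1$ and $t_2$ take values in $[0,1]$ and have disjoint supports.
Apply Lemma~\ref{lem.signs}(a) to each, with $\nu=N\circ\bfF$, to obtain signs $\sigma'$ and $\sigma''$.
By Lemma~\ref{lem.random} and the choice of $\eta$, the real function $x:=\bfF(2\sigma't_1+\eta^{1/4}\sigma''t_2)$ satisfies
\begin{equation*}
\hat x^2=u,\qquad\norm{x}_\infty\leq1,\qquad N(x)=\rmO\bigl((\log q)^{-\frac32}\bigr).
\end{equation*}
Let $t:=(1-x^2)^{1/2}$, which has $\avg(t^2)=1-2\eta$ by Parseval's identity.
Apply Lemma~\ref{lem.signs}(b) with $\nu=N$, and put $a_j:=x+\rmi\sigma_jt$.
These functions are unimodular, and Lemma~\ref{lem.random} gives the required bound on $N(a_j)$.
Since $\bfF$ is real, $\abs{\hat a_j}^2=u+[\bfF(\sigma_jt)]^2$.
Hence $\frac1m\sum_j\abs{\hat a_j}^2$ has average $1$ and lies between $u$ and $u+1-\eta$.
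As $2f-u=2-2\eta$, the claim follows.

Starting from $f_0=1$, use the claim to produce admissible functions $f_\ell=2f_{\ell-1}-\frac1m\sum_j\abs{\hat a_{\ell,j}}^2$.
The double sum in the statement telescopes to $m(1-f_\Lambda)$, and $\abs{1-f_\Lambda}\leq1$.
\end{proof}

\section{Correcting a sum of power spectra exactly}

We now show that every sufficiently small function of average zero is exactly a short sum of terms $\abs{\hat a}^2-1$ with $a$ unimodular.
The seminorm $N$ plays no role in this section.
If $c$ and $\hat c$ are unimodular, then the derivative at $\theta=0$ of the map $\theta\mapsto\abs{\bfF(ce^{\rmi\theta})}^2$ on real functions is
\begin{equation*}
\calD_c\theta:=2\operatorname{Re}\bigl[\rmi\,\overline{\hat c}\;\bfF(c\theta)\bigr].
\end{equation*}
We begin by inverting this derivative for a pair of functions of Maiorana--McFarland type~\cite{McFarland73}.

\begin{lemma}
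\label{lem.linear}
Let $\calH=\bbZ_2^l\times\bbZ_2^l$ and $b=2^l\geq2$.
There are unimodular functions $c_1,c_2$ on $\calH$ with unimodular Fourier transforms, and linear maps $\Theta_1,\Theta_2:\bbR^\calH\rightarrow\bbR^\calH$, such that for all $r\in\bbR^\calH$,
\begin{equation*}
\calD_{c_1}\Theta_1r+\calD_{c_2}\Theta_2r=r-\avg r,
\qquad
\norm{\Theta_jr}_\infty\leq b^2\norm{r}_\infty.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\phi$ be a bijection from $\bbZ_2^l$ onto $\set{e^{\pi\rmi j/b}:0\leq j<b}$, and let $c_1(x,y):=\phi(x)(-1)^{x\cdot y}$.
Then $\hat c_1(\xi,\zeta)=\phi(\zeta)(-1)^{\xi\cdot\zeta}$.
For distinct $u,v\in\bbZ_2^l$, put
\begin{equation*}
\theta_{u,v}(x,y):=1_{\set{x=u}}(-1)^{(u+v)\cdot y},
\qquad
e_{u,v}(\xi,\zeta):=1_{\set{\zeta=v}}(-1)^{(u+v)\cdot\xi}.
\end{equation*}
Each of these two families is orthogonal, and all of their members have $\ell^2$ norm $b^{1/2}$.
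The $e_{u,v}$ span the functions whose average over $\xi$ vanishes for every $\zeta$.
We have $\bfF(c_1\theta_{u,v})(\xi,\zeta)=\phi(u)(-1)^{\xi\cdot u}1_{\set{\zeta=v}}$, and so
\begin{equation*}
\calD_{c_1}\theta_{u,v}=2\operatorname{Re}\bigl[\rmi\phi(u)\overline{\phi(v)}\bigr]e_{u,v}.
\end{equation*}
This scalar has modulus at least $2\sin(\pi/b)\geq1/b$.
So on the span of the $e_{u,v}$, the map $\calD_{c_1}$ has a right inverse of $\ell^2$ operator norm at most $b$.
The same holds for $c_2(x,y):=c_1(y,x)$ with the roles of $\xi$ and $\zeta$ exchanged.

Given $r$, let $r'$ be its average over $\xi$, viewed as a function on $\calH$.
Apply the first right inverse to $r-r'$ and the second to $r'-\avg r$.
Both of these are orthogonal projections of $r$, so their $\ell^2$ norms are at most $b\norm{r}_\infty$.
\end{proof}

With $\calH=\calG$, the loss of $b^2=q$ limits this lemma to errors that are polynomially small in $q$.
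For larger errors we apply it on the cosets of a small subspace.
This leaves the coset averages uncorrected, so the subspace should make them small.
Results of this kind are known from linear hashing~\cite{DharD24}, and the proof below is a simple case of the potential method used in~\cite{JaberKZ25}.

\begin{lemma}
\label{lem.cosets}
Let $r:\calG\rightarrow[-1,1]$ have average zero, and let $b=2^l\leq q^{1/2}$.
Then there is a subspace of $\calG$ of order $b^2$ such that the average of $r$ over each of its cosets has modulus at most $\lambda:=(2b^{-1}\log q)^{1/2}$.
\end{lemma}

\begin{proof}
Let $f_0:=\lambda r$, so that $\avg e^{f_0}\leq\cosh\lambda\leq e^{\lambda^2/2}$ by convexity.
For any $f$, the average of $e^{f(\xi)+f(\xi+v)}$ over both $\xi$ and $v$ is $(\avg e^f)^2$.
We can therefore choose $v_1,\dotsc,v_l$ in turn so that $f_i(\xi):=f_{i-1}(\xi)+f_{i-1}(\xi+v_i)$ satisfies $\avg e^{f_i}\leq(\avg e^{f_{i-1}})^2$.
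Then $\max f_l\leq\log q+b\lambda^2/2=b\lambda^2$.
Whether or not the $v_i$ are independent, $f_l(\xi)$ is $b\lambda$ times the average of $r$ over $\xi+\operatorname{span}\set{v_i}_{i=1}^l$.
All of these averages are thus at most $\lambda$.
Repeat the argument for $-r$, and take any $2l$-dimensional subspace that contains both spans.
Each of its cosets is a union of cosets of either span, so it obeys both bounds.
\end{proof}

Corrections made separately on each coset of frequencies could add up to a large peak on $\calG$.
A suitable bent function prevents this.

\begin{lemma}
\label{lem.bent}
Let $\calG'=\bbZ_2^l\times\bbZ_2^l$ with $l\geq0$, and let $f_1,\dotsc,f_p:\calG'\rightarrow[-1,1]$.
Then some bent function $z$ on $\calG'$ satisfies $\norm{\bfF(\hat zf_j)}_\infty\leq\log(2ep\abs{\calG'})$ for all $j$.
\end{lemma}

\begin{proof}
Let $b=2^l$, and define $z$ by $\hat z(x,y):=\sigma(x)(-1)^{\pi(x)\cdot y}$, where $\pi$ is a uniformly random permutation of $\bbZ_2^l$ independent of the random signs $\sigma$.
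Then $z(\xi,\pi(x))=\sigma(x)(-1)^{\xi\cdot x}$, so $z$ is bent.
Fix $j$ and $(\xi,\zeta)$, and let $h(x,v):=b^{-1}\sum_yf_j(x,y)(-1)^{(v+\zeta)\cdot y}$.
Parseval's identity gives $\sum_vh(x,v)^2\leq1$ for each $x$, and
\begin{equation*}
X:=\bfF(\hat zf_j)(\xi,\zeta)=\sum_x\sigma(x)(-1)^{\xi\cdot x}h(x,\pi(x)).
\end{equation*}
On a set $\mathcal X$ of $i$ points, $\pi$ equals any given injection with probability $(b-i)!/b!$.
Hence $\bbE\prod_{x\in\mathcal X}h(x,\pi(x))^2\leq(b-i)!/b!$.
Since $\cosh h\leq1+h^2$ for $\abs{h}\leq1$,
\begin{equation*}
\bbE e^{\pm X}\leq\bbE\prod_x\bigl[1+h(x,\pi(x))^2\bigr]\leq\sum_{i=0}^b\binom bi\frac{(b-i)!}{b!}\leq e.
\end{equation*}
So for some $\sigma$ and $\pi$, the sum of $e^X+e^{-X}$ over all $j$ and $(\xi,\zeta)$ is at most $2ep\abs{\calG'}$.
\end{proof}

We now combine these lemmas into an iteration that converges superlinearly.
Each step restores unimodularity by a random rounding of the kind used in Kahane's construction of ultraflat polynomials~\cite{Kahane80}.

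\begin{theorem}
\label{thm.exact}
If $r:\calG\rightarrow\bbR$ has average zero and $\norm{r}_\infty\leq(\log q)^{-20}$, then there are unimodular functions $a_1,\dotsc,a_J$ on $\calG$, with $J=\rmO(\log\log q)$, such that $r=\sum_{j=1}^J(\abs{\hat a_j}^2-1)$.
\end{theorem}

\begin{proof}
We first show that two functions suffice when $\norm{r}_\infty\leq q^{-4}$.
Apply Lemma~\ref{lem.linear} with $\calH=\calG$.
For $c\in\set{c_1,c_2}$ and real $\theta$,
\begin{equation*}
\abs{\bfF(ce^{\rmi\theta})}^2-1-\calD_c\theta
=2\operatorname{Re}\bigl[\overline{\hat c}\;\bfF(c(e^{\rmi\theta}-1-\rmi\theta))\bigr]+\abs{\bfF(c(e^{\rmi\theta}-1))}^2,
\end{equation*}
and this has modulus at most $2q\norm{\theta}_\infty^2$.
For real $f$ of average zero, let $\Psi(f):=\sum_{j=1}^2(\abs{\bfF(c_je^{\rmi\Theta_jf})}^2-1)$.
Then $\Psi(f)$ has average zero and $\norm{\Psi(f)-f}_\infty\leq4q^3\norm{f}_\infty^2$.
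Since $q\geq16$, the continuous map $f\mapsto r+f-\Psi(f)$ sends the convex set $\set{f:\avg f=0,\ \norm{f}_\infty\leq2q^{-4}}$ into itself.
Brouwer's theorem gives a fixed point, at which $\Psi(f)=r$.

Next suppose that $\norm{r}_\infty\leq\varepsilon$, where $q^{-4}\leq\varepsilon\leq(\log q)^{-20}$.
We claim there are four unimodular functions with
\begin{equation}
\label{eq.step}
\Bigl\|r-\sum_{j=1}^4\bigl(\abs{\hat a_j}^2-1\bigr)\Bigr\|_\infty\leq\varepsilon^{\frac{33}{32}}.
\end{equation}
The remainder in~\eqref{eq.step} again has average zero.
So $\rmO(\log\log q)$ applications of the claim lead to the case already treated, and it remains only to prove the claim.

Let $b$ be the least power of two with $b\geq\varepsilon^{-1/8}$.
Then $2\leq b\leq q^{1/2}$ and $b<2\varepsilon^{-1/8}$.
Apply Lemma~\ref{lem.cosets} to $r/\varepsilon$.
An invertible linear change of the frequency variable corresponds to an invertible linear change of the variable $g$, which preserves unimodularity.
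So we may assume that $\calG=\calG'\times\calH$, where $\abs{\calH}=b^2$, and that $r_0(\xi):=\avg r(\xi,\cdot)$ satisfies
\begin{equation}
\label{eq.coset error}
\norm{r_0}_\infty\leq\varepsilon^{\frac{17}{16}}(2\log q)^{\frac12}.
\end{equation}
Take $c_j$ and $\Theta_j$ from Lemma~\ref{lem.linear}.
For $j=1,2$ and $\xi\in\calG'$, let $\psi_j(\xi,\cdot):=\frac12\Theta_j[r(\xi,\cdot)]$, so that $\abs{\psi_j}\leq b^2\varepsilon$.
The space $\calG'$ has even dimension, so Lemma~\ref{lem.bent} applies to the $2b^2$ functions $\psi_j(\cdot,y)/(b^2\varepsilon)$, $y\in\calH$.
It gives a bent function $z$ on $\calG'$ for which the real functions
\begin{equation*}
\theta_j(\cdot,y):=z\,\bfF[\hat z\,\psi_j(\cdot,y)]
\end{equation*}
satisfy $\norm{\theta_j}_\infty\leq\tau:=b^2\varepsilon\log(4eq)$.
Here $\tau<1$ because $q$ is large.

Let $u_j:=z\otimes c_j$.
Both $u_j$ and $\hat u_j=\hat z\otimes\hat c_j$ are unimodular.
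Since $z^2=1$, transforming first over $\calG'$ and then over $\calH$ gives
\begin{equation*}
\bfF(u_j\theta_j)(\xi,\cdot)=\hat z(\xi)\,\bfF[c_j\psi_j(\xi,\cdot)].
\end{equation*}
It follows that $\norm{\bfF(u_j\theta_j)}_\infty\leq b^3\varepsilon\leq b\tau$, and that $(\calD_{u_j}\theta_j)(\xi,\cdot)=\calD_{c_j}[\psi_j(\xi,\cdot)]$.
Therefore
\begin{equation}
\label{eq.first order}
2\calD_{u_1}\theta_1+2\calD_{u_2}\theta_2=r-r_0.
\end{equation}
Put $x_j:=u_j[(1-\tau^2)^{1/2}+\rmi\theta_j]$.
Then $1-\tau^2\leq\abs{x_j}^2\leq1$, and since $\abs{\calD_{u_j}\theta_j}\leq2b\tau$,
\begin{equation*}
\abs{\hat x_j}^2=1-\tau^2+(1-\tau^2)^{\frac12}\calD_{u_j}\theta_j+\abs{\bfF(u_j\theta_j)}^2
=1+\calD_{u_j}\theta_j+\rmO(b^2\tau^2).
\end{equation*}
Choose $t_j:\calG\rightarrow\bbC$ with $\operatorname{Re}(\overline{x_j}t_j)=0$ and $\abs{t_j}^2=1-\abs{x_j}^2\leq\tau^2$.
By Hoeffding's inequality and a union bound, there are signs $\sigma_j$ with $\norm{\bfF(\sigma_jt_j)}_\infty^2=\rmO(\tau^2\log q)$.
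The four functions $x_j\pm\sigma_jt_j$ are unimodular, and the parallelogram law gives
\begin{equation*}
\sum_{\pm}\bigl(\abs{\bfF(x_j\pm\sigma_jt_j)}^2-1\bigr)=2\calD_{u_j}\theta_j+\rmO(b^2\tau^2\log q).
\end{equation*}
By~\eqref{eq.coset error} and~\eqref{eq.first order}, the left side of~\eqref{eq.step} for these four functions is
\begin{equation*}
\rmO\bigl(\varepsilon^{\frac{17}{16}}(\log q)^{\frac12}+\varepsilon^{\frac54}(\log q)^3\bigr).
\end{equation*}
Since $\varepsilon\leq(\log q)^{-20}$, this is $\rmO(\varepsilon^{33/32}(\log q)^{-1/8})$, which proves~\eqref{eq.step} for large $q$.
\end{proof}

\section{Equiangular tight frames that are far from containing regular simplices}

We can now prove~\eqref{eq.main}.
The dimensions that we obtain meet every sufficiently large dyadic interval.

\begin{theorem}
\label{thm.main}
There is an absolute constant $C$ such that, for every sufficiently large $d_0$, there are an integer $d\in[d_0,2d_0)$ and an ETF of $2d$ unit vectors in $\bbC^d$ with $\delta_k\leq1/\log d$ for all $k\leq d/(\log d)^C$.
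\end{theorem}

\begin{proof}
Let $q$ be a large power of $4$, define $k$ by~\eqref{eq.k}, and take $m$ from Theorem~\ref{thm.bulk}.
Let $w$ be the least power of two with $w\geq(m+1)(\log q)^{20}$, and let $\Lambda$ be the least integer with $2^\Lambda\geq w(\log q)^4$.
Take the functions $a_{\ell,j}$ of Theorem~\ref{thm.bulk} and a bent function $z$ with $z(0)=1$, and let
\begin{equation*}
r:=\frac1w\Bigl[\frac{q^{\frac12}\hat z-1}{4q}-\sum_{\ell=1}^\Lambda\sum_{j=1}^m2^{\Lambda-\ell}\bigl(\abs{\hat a_{\ell,j}}^2-1\bigr)\Bigr].
\end{equation*}
Since $\avg\hat z=q^{-1/2}z(0)$, we have $\avg r=0$.
Also $\norm{r}_\infty\leq(m+1)/w\leq(\log q)^{-20}$.
So Theorem~\ref{thm.exact} gives $J_0=\rmO(\log\log q)$ unimodular functions $a_j$ with $r=\sum_{j=1}^{J_0}(\abs{\hat a_j}^2-1)$.
Their power spectra sum to $J_0+r\leq J_0+1$, so $N(a_j)\leq(J_0+1)^{1/2}$ by~\eqref{eq.N}.

Give each $a_{\ell,j}$ the weight $2^{\Lambda-\ell}$ and each $a_j$ the weight $w$.
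Together, these $J=m\Lambda+J_0=\rmO(\log\log q)$ functions satisfy~\eqref{eq.identity}.
Their total weight $W=m(2^\Lambda-1)+J_0w$ is at least $2^\Lambda$ and is $\rmO((\log q)^{24})$.
For every power of two $M\geq16^{4J+4}$, Theorem~\ref{thm.array} thus yields an ETF in dimension $d=2Mq(2W+1)$ with
\begin{equation*}
\delta_k\leq3\cdot2^{-\frac\Lambda2}
+4\sum_{\ell=1}^\Lambda\sum_{j=1}^m2^{-\frac\ell2}N(a_{\ell,j})
+\frac{4(J_0+1)^{\frac32}}{(\log q)^2}
=\rmO\bigl((\log q)^{-\frac32}\bigr).
\end{equation*}
When $M=16^{4J+4}$, we have $d\leq q(\log q)^{C_0}$ for an absolute constant $C_0$.

Given $d_0$, let $q$ be the largest power of $4$ with $q(\log q)^{C_0}\leq d_0$, and double $M$ until $d\in[d_0,2d_0)$.
Then $q\leq d=\rmO(q(\log q)^{C_0})$.
For large $d_0$, it follows that $\delta_k\leq1/\log d$ and $k\geq d/(\log d)^{C_0+11}$.
Since restricted isometry constants are nondecreasing in $k$, the theorem holds with $C=C_0+11$.
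\end{proof}

Regular simplices are detected in two ways in~\cite{FickusJKM18}.
By Theorem~3.1 there, they are the linearly dependent subsets of size $s+1$.
By Theorem~4.2 there, they are the subsets of size $s+1$ on which every triple product
$\langle\bfphi_{j_1},\bfphi_{j_2}\rangle\langle\bfphi_{j_2},\bfphi_{j_3}\rangle\langle\bfphi_{j_3},\bfphi_{j_1}\rangle$
equals $-1$, once the vectors are scaled so that $\norm{\bfphi_j}^2=s$.
Our ETFs miss both conditions by a wide margin.

\begin{corollary}
For large $d$, the ETFs of Theorem~\ref{thm.main} have spark greater than $s^2/[2(\log d)^C]$.
Moreover, when they are scaled so that $\norm{\bfphi_j}^2=s$, the average triple product over the ordered triples of distinct vectors in any subset of at least $s+1$ vectors has modulus at most $2/\log d$.
\end{corollary}

\begin{proof}
The first statement holds because $\delta_k<1$ forces any $k$ of the vectors to be independent, and $s^2=2d-1$.
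For the second, the scaled Gram matrix is $s\bfI+\mat S$, where $\mat S$ is a conference matrix.
Let $\mat S_\calK$ be a principal submatrix of size $p\geq s+1$.
The $p(p-1)(p-2)$ triple products sum to $\operatorname{Tr}(\mat S_\calK^3)$, and
$\abs{\operatorname{Tr}(\mat S_\calK^3)}\leq\norm{\mat S_\calK}\operatorname{Tr}(\mat S_\calK^2)=\norm{\mat S_\calK}\,p(p-1)$.
So their average has modulus at most $\norm{\mat S_\calK}/(p-2)$.
If $p\leq d/(\log d)^C$, this is at most $s/[(s-1)\log d]$ by~\eqref{eq.delta}.
Otherwise it is at most $s/(p-2)=\rmO(d^{-1/2}(\log d)^C)$.
\end{proof}

We have not tried to optimize $C$, and the value given by the proof is very large.
The method has two further limitations.
Section~5 relies on continuously varying phases, so it does not produce real ETFs.
Section~3 relies on anticommutation, which makes the spectrum of $\mat S$ symmetric and so forces $n=2d$.
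Whether~\eqref{eq.main} can hold for real ETFs, or for ETFs of unbounded redundancy, remains open.

\end{document}
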